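\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\calG{\mathcal{G}}
\def\calN{\mathcal{N}}
\def\calE{\mathcal{E}}
\def\dvec{\boldsymbol{d}}
\def\A{\boldsymbol{A}}
\def\B{\boldsymbol{B}}
\def\U{\boldsymbol{U}}
\def\E{\operatorname{\mathbb{E}}}

\title{An elementary proof of the Gumbel law for common neighbours in dense random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Isaev and Zhukovskii showed that the largest and the smallest number of common neighbours of two vertices in a dense random regular graph converge, after rescaling, to independent Gumbel variables. We give a short proof that uses no asymptotic enumeration. First, by redistributing the neighbours of two vertices between them, we show that boundedly many neighbourhoods behave like independent uniform sets. Second, the intersection sizes of such sets are exactly independent along any forest, which makes the method of moments immediate.
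\end{abstract}

\section{Introduction}

Limit laws for the extreme degrees of the binomial random graph go back to Ivchenko~\cite{Ivchenko} and Bollob\'as~\cite{Bol}. For constant edge probability, the rescaled maximum degree has the standard Gumbel limit, with distribution function $e^{-e^{-x}}$. Rodionov and Zhukovskii~\cite{RZ} obtained the same limit for the maximum number of common neighbours, and a general approach to such results was developed in~\cite{IRZZ}.

Our subject is the uniformly random $d$-regular graph $\calG_{n,d}$ on $[n]:=\{1,\ldots,n\}$. Krivelevich, Sudakov, Vu and Wormald~\cite{KSVW} proved that its numbers of common neighbours are concentrated when $d$ is large. Isaev and Zhukovskii~\cite{IZ} found the limit law of their extremes in the dense regime
\begin{equation}\label{ass}
 d=\lambda(n-1)\in\mathbb{N},\qquad dn \text{ is even},\qquad \lambda(1-\lambda)=\Omega(1).
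\end{equation}
Write $N_i(G)$ for the neighbourhood of a vertex $i$ in a graph $G$. Put $X_{ij}:=|N_i(\calG_{n,d})\cap N_j(\calG_{n,d})|$, and let $X_{\max}$ and $X_{\min}$ be the largest and the smallest of these numbers over $ij\in\binom{[n]}{2}$.

\begin{thm}[Isaev, Zhukovskii \cite{IZ}]\label{T:main}
Assume \eqref{ass} and set
\begin{align*}
 a_{n,d}&:=\lambda^2n+2\lambda(1-\lambda)\sqrt{n\log n}\left(1-\frac{\log\log n}{8\log n}-\frac{\log(32\pi)}{8\log n}\right),\\
 b_{n,d}&:=\frac12\lambda(1-\lambda)\sqrt{\frac{n}{\log n}}.
\end{align*}
Then, for all fixed $x,y\in\mathbb{R}$,
\[
 \Pr\left(\frac{X_{\max}-a_{n,d}}{b_{n,d}}\leq x,\ \ \frac{2\lambda^2n-a_{n,d}-X_{\min}}{b_{n,d}}\leq y\right)\longrightarrow e^{-e^{-x}}e^{-e^{-y}}.
\]
\end{thm}

The proof in~\cite{IZ}, the only one we know of, applies the extremal independence theorem of~\cite{IRZZ}. To verify its hypotheses, the authors derive a local limit theorem and a correlation bound from an enumeration formula~\cite{McKay}. They also couple $\calG_{n,d}$ with its conditioned version, using switchings and a concentration theorem from~\cite{IM}.

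We prove Theorem~\ref{T:main} without any of these tools, by the method of moments, as Bollob\'as did for degrees. The only results we quote are the Azuma--Hoeffding inequality, the de Moivre--Laplace theorem and the Bonferroni inequalities. The longer argument of~\cite{IZ} also gives a rate of convergence for extremal independence. That rate is not part of Theorem~\ref{T:main}, and we do not recover it.

\subsection{Two ingredients of the proof of Theorem~\ref{T:main}}

The first ingredient says that a bounded number of neighbourhoods may be treated as independent, even for events of polynomially small probability.

\begin{thm}\label{T:indep}
Assume \eqref{ass} and fix $k\geq1$. Let $K\subset[n]$ have size $k$, let $V:=[n]\setminus K$, and let $F$ be a graph on $K$ with $\Pr(\calG_{n,d}[K]=F)>0$. For $i\in K$, put $A_i:=N_i(\calG_{n,d})\cap V$, and let $B_i$ be a uniformly random subset of $V$ of size $d-\deg_F(i)$, chosen independently for different~$i$. Write $\A=(A_i)_{i\in K}$ and $\B=(B_i)_{i\in K}$. Then, uniformly over $K$, $F$ and all sets $\calE$ of tuples,
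\[
 \Pr\bigl(\A\in\calE\mid\calG_{n,d}[K]=F\bigr)=\bigl(1+O(n^{-1/3})\bigr)\Pr(\B\in\calE)+O\bigl(e^{-n^{1/4}}\bigr).
\]
\end{thm}

The probability of a given value of $\A$ is proportional to the number of ways to complete the graph on $V$. This is also the starting point in \cite{KSVW} and \cite[Lemma~2.3]{IZ}, where such numbers are evaluated by the formulae of~\cite{MW,McKay}. We only need to know that they vary slowly, which is the second ingredient. Let $\calN(\dvec)$ be the number of graphs with degree sequence~$\dvec$.

\begin{thm}\label{T:ratio}
Assume \eqref{ass}, fix $k\geq1$, and let $|V|=n-k$. Let $\dvec,\dvec'\in\{d-k,\ldots,d\}^V$, where $\dvec'$ arises from $\dvec$ by lowering one component by $1$ and raising another by $1$. Then, uniformly,
\[
 \calN(\dvec')=\bigl(1+O(n^{-1})\bigr)\calN(\dvec).
\]
\end{thm}

Comparing adjacent degree sequences by moving edges from one vertex to another is a known technique; see Burstein and Rubin~\cite{BR} and also \cite[Section~2.3]{IMMPTZ}. Liebenau and Wormald~\cite{LW} obtain much finer ratio estimates from a system of recursions, and pass from ratios to an approximation of distributions, as we do. Our proof instead makes two uses of one operation, the redistribution of the neighbours of two vertices. This operation is the \emph{trade} of the Curveball sampling algorithm~\cite{CBS}, and is closely related to the shuffling used by Cook~\cite{Cook} for regular digraphs.

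\subsection{Structure of the paper}

Section~\ref{S:pre} contains two standard estimates for random subsets. In Section~\ref{S:moments} we deduce Theorem~\ref{T:main} from Theorem~\ref{T:indep}. In Section~\ref{S:indep} we deduce Theorem~\ref{T:indep} from Theorem~\ref{T:ratio}, which is proved in Section~\ref{S:ratio}.

\section{Preliminaries}\label{S:pre}

Throughout, $n$ is sufficiently large. Asymptotic estimates depend only on the lower bound for $\lambda(1-\lambda)$ and on the parameters declared fixed. In particular, $\lambda$ need not converge.

\subsection{Concentration for random subsets}

A \emph{swap} in a tuple of subsets of a ground set replaces one element of one subset by an element outside that subset. The following bound is proved by Maurey's martingale argument~\cite{Maurey}.

\begin{lemma}\label{L:conc}
Let $\B$ be a tuple of $k$ independent uniformly random subsets, of prescribed sizes, of a set with at most $n$ elements. If a real function $f$ changes by at most $c$ under every swap, then, for all $t>0$,
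\[
 \Pr\bigl(|f(\B)-\E f(\B)|\geq t\bigr)\leq 2\exp\left(-\frac{t^2}{2c^2kn}\right).
\]
\end{lemma}

\begin{proof}
List each subset in a uniformly random order and reveal the entries one at a time. Suppose that $u$ and $v$ are two possible values of the next entry. Exchanging $u$ and $v$ in the current list is a bijection between the completions of these two choices, and it alters $\B$ by at most one swap. So the conditional expectations of $f(\B)$ form a martingale with at most $kn$ increments, each of absolute value at most $c$. The claim is now the Azuma--Hoeffding inequality \cite[Theorem~2.25]{JLR}.
\end{proof}

\subsection{Estimates for the intersection of two random subsets}

Let $\beta(N,j):=\binom Nj\lambda^j(1-\lambda)^{N-j}$. The de Moivre--Laplace theorem \cite[Section~VII.3]{Feller} states that, for $N\to\infty$ and $j-\lambda N=o(N^{2/3})$,
\begin{equation}\label{eq:dML}
 \beta(N,j)\sim\frac{1}{\sqrt{2\pi\lambda(1-\lambda)N}}\exp\left(-\frac{(j-\lambda N)^2}{2\lambda(1-\lambda)N}\right).
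\end{equation}
This consequence of Stirling's formula is uniform for $\lambda$ bounded away from $0$ and~$1$. We apply it to the hypergeometric distribution, as in \cite[Section~4.2]{IZ}.

\begin{lemma}\label{L:tail}
Assume \eqref{ass} and fix $x\in\mathbb{R}$. Let $B,B'$ be independent uniformly random subsets, of prescribed sizes $s,s'=\lambda n+O(1)$, of a set of size $m=n-O(1)\leq n$. Let $\xi:=|B\cap B'|+c$, where $c=O(1)$ is not random. Then
\[
 \Pr(\xi>a_{n,d}+b_{n,d}\,x)\sim\Pr(\xi<2\lambda^2n-a_{n,d}-b_{n,d}\,x)\sim 2e^{-x}n^{-2}.
\]
\end{lemma}

\begin{proof}
Put $\sigma:=\lambda(1-\lambda)\sqrt n$ and let $\phi$ be the standard normal density. Since $\E\xi=\lambda^2n+O(1)$, Lemma~\ref{L:conc} shows that $|\xi-\lambda^2n|>\sqrt n\log n$ has probability $e^{-\Omega(\log^2n)}$, which is negligible. If $h$ is an integer and $t:=h+c-\lambda^2n$ satisfies $|t|\leq\sqrt n\log n$, then
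\[
 \Pr(\xi=\lambda^2n+t)=\frac{\beta(s,h)\,\beta(m-s,s'-h)}{\beta(m,s')}\sim\frac1\sigma\,\phi\Bigl(\frac t\sigma\Bigr).
\]
Here we applied \eqref{eq:dML} to the three factors, for which $j-\lambda N$ equals $t+O(1)$, $-t+O(1)$ and $O(1)$, respectively.

The two thresholds in the lemma are $\lambda^2n\pm\sigma z$, where
\[
 z=2\sqrt{\log n}+\frac{2x-\log(32\pi\log n)}{4\sqrt{\log n}}.
\]
Thus $z^2/2=2\log n+x-\frac12\log(32\pi\log n)+o(1)$. Summing over $t$, we find that both probabilities are asymptotic to
\[
 \int_{z+O(1/\sigma)}^\infty\phi(u)\,du\sim\frac{\phi(z)}{z}\sim\frac{\sqrt{32\pi\log n}}{\sqrt{2\pi}\cdot2\sqrt{\log n}}\,e^{-x}n^{-2}=2e^{-x}n^{-2}.\qedhere
\]
\end{proof}

\section{Method of moments for common neighbours}\label{S:moments}

Fix $x,y\in\mathbb{R}$ and put
\[
 \mu:=e^{-x}+e^{-y},\qquad I:=\bigl[\,2\lambda^2n-a_{n,d}-b_{n,d}\,y,\ \ a_{n,d}+b_{n,d}\,x\,\bigr].
\]
Call a pair $ij$ \emph{extreme} if $X_{ij}\notin I$. For a graph $H$ whose vertices lie in $[n]$, let $P(H)$ be the probability that every edge of $H$ is an extreme pair. We only need to estimate $P(H)$ for forests.

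\begin{lemma}\label{L:forest}
Fix $t\geq1$. Then $P(T)\sim(2\mu/n^2)^t$, uniformly over forests $T$ with $t$ edges and no isolated vertices.
\end{lemma}

\subsection{Proof of Theorem~\ref{T:main}}

Let $Z$ be the number of extreme pairs. We have to show that $\Pr(Z=0)\to e^{-\mu}$. For fixed $r\geq1$, we have $\E\binom Zr=\sum_HP(H)$, where $H$ ranges over the graphs with $r$ edges, no isolated vertices, and all vertices in $[n]$.

The number of matchings among these graphs is asymptotic to $(n^2/2)^r/r!$. By Lemma~\ref{L:forest}, they contribute $\mu^r/r!+o(1)$.

Any other $H$ has $v\leq 2r$ vertices and $c$ components, with $v>2c$. It has a spanning forest $T$ with $v-c$ edges, so $P(H)\leq P(T)=O(n^{-2(v-c)})$. For given $v$ and $c$, there are $O(n^v)$ such graphs, and they contribute $O(n^{2c-v})=O(n^{-1})$.

Hence $\E\binom Zr\to\mu^r/r!$ for every $r$. By the Bonferroni inequalities, $\Pr(Z=0)$ lies between any two consecutive partial sums of $\sum_{r\geq0}(-1)^r\E\binom Zr$. Therefore $\Pr(Z=0)\to e^{-\mu}$.\qed

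\subsection{Proof of Lemma~\ref{L:forest}}

Let $K$ be the vertex set of $T$. Condition on $\calG_{n,d}[K]=F$ and use the notation of Theorem~\ref{T:indep}. For distinct $i,j\in K$,
\[
 X_{ij}=|A_i\cap A_j|+c_{ij},\qquad\text{where } c_{ij}:=|N_i(F)\cap N_j(F)|\leq 2t.
\]

The variables $|B_i\cap B_j|$, $ij\in T$, are mutually independent. Indeed, let $j$ be a leaf with neighbour $i$. Given all the sets other than $B_j$, the law of $|B_i\cap B_j|$ depends only on $|B_i|$, which is not random. So this variable is independent of the family of all the others, and we may delete $j$ and use induction.

Consequently, by Lemma~\ref{L:tail},
\[
 \Pr\bigl(|B_i\cap B_j|+c_{ij}\notin I\text{ for all }ij\in T\bigr)\sim(2\mu/n^2)^t.
\]
By Theorem~\ref{T:indep}, the same holds with $\A$ in place of $\B$, uniformly in $F$. Averaging over $F$ proves the lemma.\qed

\section{Approximate independence for neighbourhoods}\label{S:indep}

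This section proves Theorem~\ref{T:indep}. Let $\U=(U_i)_{i\in K}$ be a possible value of $\B$, and let $g(\U)$ be the number of $d$-regular graphs that induce $F$ on $K$ and have $\A=\U$. Since $\B$ is uniform,
\begin{equation}\label{eq:tilt}
 \Pr\bigl(\A\in\calE\mid\calG_{n,d}[K]=F\bigr)=\frac{\E\bigl[g(\B)\mathbf 1_{\B\in\calE}\bigr]}{\E g(\B)}.
\end{equation}
Only the edges inside $V$ remain to be chosen, so $g(\U)=\calN(\dvec)$, where
\[
 d_v:=d-|\{i\in K: v\in U_i\}|\in\{d-k,\ldots,d\}\qquad(v\in V).
\]
A swap in $\U$ lowers one component of $\dvec$ by $1$ and raises another by $1$. By Theorem~\ref{T:ratio}, it multiplies $g$ by $1+O(n^{-1})$. Any two tuples are joined by at most $kn$ swaps, and $g$ is not identically zero. Hence $g$ is positive, and $f:=\log g$ changes by $O(n^{-1})$ under a swap and by $O(1)$ over its whole domain.

Let $W:=\exp(f(\B)-\E f(\B))$. Then $W=O(1)$ always. By Lemma~\ref{L:conc} with $t=n^{-1/3}$, we have $W=1+O(n^{-1/3})$ outside an event of probability $e^{-\Omega(n^{1/3})}$. Thus
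\[
 \E\bigl[W\mathbf 1_{\B\in\calE}\bigr]=\bigl(1+O(n^{-1/3})\bigr)\Pr(\B\in\calE)+O\bigl(e^{-n^{1/4}}\bigr),
\]
and in particular $\E W=1+O(n^{-1/3})$. As $W$ is a constant multiple of $g(\B)$, the theorem follows from \eqref{eq:tilt}.\qed

\section{Comparing adjacent degree sequences}\label{S:ratio}

It remains to prove Theorem~\ref{T:ratio}. The roles of $\dvec$ and $\dvec'$ are symmetric, so it suffices to show that $\calN(\dvec')\geq(1-O(n^{-1}))\calN(\dvec)$. We may therefore assume that $\calN(\dvec)>0$. Let $G$ be a uniformly random graph on $V$ with degree sequence $\dvec$, and write $N_u:=N_u(G)$.

\subsection{Redistributing the neighbours of two vertices}

For distinct $u,w\in V$, let $S_{uw}$ be the set of vertices outside $\{u,w\}$ that are adjacent to exactly one of $u$ and $w$. The \emph{$uw$-frame} of a graph consists of the set $S_{uw}$ and of all edges except those between $\{u,w\}$ and $S_{uw}$.

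The graphs with a given $uw$-frame correspond bijectively to the subsets $B\subseteq S_{uw}$: join $u$ to $B$ and $w$ to $S_{uw}\setminus B$. The choice of $B$ affects only the degrees of $u$ and $w$. Their sum is fixed, and their difference is $2|B|-|S_{uw}|$. Hence, given the $uw$-frame of $G$, the set $B=N_u\cap S_{uw}$ is a uniformly random subset of $S_{uw}$ of size
\begin{equation}\label{eq:size}
 \tfrac12\bigl(|S_{uw}|+d_u-d_w\bigr),\qquad\text{where } |d_u-d_w|\leq k.
\end{equation}

We first use this to show that two neighbourhoods are rarely close. Some vertex $w$ always has a neighbourhood far from that of $u$, and redistributing between $u$ and $w$ is unlikely to bring $N_u$ close to $N_v$.

\begin{lemma}\label{L:far}
Let $\eta:=\lambda(1-\lambda)/4$. For any distinct $u,v\in V$,
\[
 \Pr(|S_{uv}|\leq\eta n)\leq e^{-\Omega(n)}.
\]
\end{lemma}

\begin{proof}
For every outcome of $G$, double counting gives
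\[
 \sum_{w\in V}|N_u\setminus N_w|=\sum_{z\in N_u}(|V|-d_z)\geq(d-k)(n-k-d)=(4\eta+o(1))n^2.
\]
Since $N_u\setminus N_w\subseteq S_{uw}\cup\{w\}$, some $w\neq u$ satisfies $|S_{uw}|\geq3\eta n$. If $|S_{uv}|\leq\eta n$, then this $w$ is not $v$. By the union bound over $w$, it is enough to fix $w\notin\{u,v\}$, condition on a $uw$-frame with $|S_{uw}|\geq3\eta n$, and prove the bound for the conditional probability.

The frame determines $Q:=N_v\cap S_{uw}$, while $B=N_u\cap S_{uw}$ is uniform of size \eqref{eq:size}. Each element of $S_{uw}$ lies in the symmetric difference $B\triangle Q$ with probability $|B|/|S_{uw}|$ or $1-|B|/|S_{uw}|$. So
\[
 \E|B\triangle Q|\geq\min\{|B|,\,|S_{uw}|-|B|\}\geq\tfrac12(3\eta n-k).
\]
On the other hand, $B\triangle Q\subseteq S_{uv}\cup\{v\}$, so $|S_{uv}|\leq\eta n$ forces $|B\triangle Q|\leq\eta n+1$. A swap in $B$ changes $|B\triangle Q|$ by at most $2$. By Lemma~\ref{L:conc}, such a deviation has probability at most $e^{-\Omega(n)}$.
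\end{proof}

\subsection{Proof of Theorem~\ref{T:ratio}}

Let $d'_u=d_u-1$ and $d'_v=d_v+1$. Consider a possible $uv$-frame of $G$ with $s:=|S_{uv}|>\eta n$, and put $\alpha:=(s+d_u-d_v)/2$. It is the frame of exactly $\binom s\alpha$ graphs with degree sequence $\dvec$ and of exactly $\binom s{\alpha-1}$ graphs with degree sequence $\dvec'$. Moreover,
\[
 \binom s{\alpha-1}\bigg/\binom s\alpha=\frac{\alpha}{s-\alpha+1}\geq\frac{s-k}{s+k+2}\geq1-\frac{2k+2}{\eta n}.
\]
Summing over these frames and applying Lemma~\ref{L:far}, we obtain
\[
 \calN(\dvec')\geq\Bigl(1-\frac{2k+2}{\eta n}\Bigr)\Pr(|S_{uv}|>\eta n)\,\calN(\dvec)=\bigl(1-O(n^{-1})\bigr)\calN(\dvec).
\]
This proves Theorem~\ref{T:ratio}, and with it Theorems~\ref{T:indep} and~\ref{T:main}.\qed

\end{document}
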